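\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\providecommand{\ip}[1]{\langle#1\rangle}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\app}{\mathrm{app}}

\begin{document}

\title[The lifespan for planar hyperbolic systems and MHD]{Degenerate dispersion and the sharp lifespan exponent for planar hyperbolic systems, with an application to compressible MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}
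\subjclass[2020]{35L65, 35L67, 35B44, 35Q35, 76W05}
\keywords{anisotropic hyperbolic systems, compressible ideal MHD, lifespan, blow-up}

\begin{abstract}
We determine the exponent in the lifespan of small solutions to anisotropic hyperbolic systems of conservation laws in the plane. It is governed by the maximal order of contact $m$ between the slowness curves and their tangents. If $m\geq3$, data of size $\epsilon$ in $W^{k,1}$ stay smooth for a time $\epsilon^{-m/(m-1)}$, up to a logarithm when $m=3$. Under a genuine nonlinearity condition there are smooth, compactly supported data of this size that blow up before time $\epsilon^{-m/(m-1)-\delta}$, for any $\delta>0$. In $H^k$ the exponent is $2m/(2m-1)$ for all $m\geq2$. For $2d$ compressible ideal magnetohydrodynamics near a uniform magnetic field, with distinct sound and Alfv\'en speeds, the two exponents are $3/2$ and $6/5$.
\end{abstract}

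\maketitle

\tableofcontents

\section{Introduction}

Our starting point is the decay of solutions to a hyperbolic system with constant coefficients,
\[
\partial_tU+\cL U=0,\qquad U:\R\times\R^2\to\R^n.
\]
The wave speeds of such a system depend on the direction. Where a slowness curve has an inflection point, the phase has a degenerate Hessian, the wave front has a cusp, and the amplitude decays more slowly than for the wave equation.

Elgindi and Widmayer \cite{EW} treated a degeneracy of this kind for the semigroup generated by a Riesz transform. They cut out a thin strip of frequencies around the degenerate directions, optimized its width, and inserted the resulting decay into a blow-up criterion. This gave long-time existence for two incompressible models. We carry their strategy over to quasilinear hyperbolic systems, where it can be pushed up to the time scale on which solutions do break down.

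\subsection{Quasilinear Hyperbolic Systems in the Plane}
We study small solutions of
\begin{equation}\label{eq:sys}
\partial_tU+\partial_1F_1(U)+\partial_2F_2(U)=0 .
\end{equation}
Let $T_X(\epsilon)$ be the infimum of the lifespans of smooth, compactly supported data of norm at most $\epsilon$ in a space $X$. Energy estimates give $T_{H^3}(\epsilon)\gtrsim\epsilon^{-1}$, and in one space dimension this order is optimal for genuinely nonlinear systems \cite{Jo}.

For quasilinear wave equations in the plane without the null condition, $\epsilon$ times a generic compactly supported profile has a lifespan of order $\epsilon^{-2}$ (see \cite{Ho}, \cite{Al2}). That theory relies on the symmetries of the round light cone. The corresponding questions for anisotropic media go back to John (see the account in \cite{Wa}), and much less is known about them. Liess \cite{Li} proved global existence in crystal optics for nonlinearities of high order. Anderson \cite{An} and Wang \cite{Wa} proved it for certain systems of wave equations with different quadratic light cones. We know of no determination of the lifespan for planar systems with quadratic nonlinearities and non-convex slowness curves.

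Let $m$ be the maximal order of contact of a slowness curve with a tangent line. Thus $m=2$ if the curvature never vanishes, and $m=3$ if there are inflection points and all of them are simple. Suppose that a mode with contact of order $m$ is simple and genuinely nonlinear. We prove that, as $\epsilon\to0$,
\begin{equation}\label{eq:main}
\begin{aligned}
T_{W^{k,1}}(\epsilon)&=\epsilon^{-\frac{m}{m-1}+o(1)}&&(m\geq3,\ k\geq7),\\
T_{H^k}(\epsilon)&=\epsilon^{-\frac{2m}{2m-1}+o(1)}&&(m\geq2,\ k\geq3).
\end{aligned}
\end{equation}
The lower bounds require neither simplicity nor genuine nonlinearity. The upper bounds come from solutions that cease to be $C^1$.

The exponents are easy to guess. A wave packet of size $1\times T^{1/m}$ in a degenerate direction does not disperse before time $T$. If its amplitude is $T^{-1}$, it should break at about that time, and its norms in $W^{k,1}$ and $H^k$ are $T^{-1+1/m}$ and $T^{-1+1/(2m)}$. However, the packet is much shorter than the distance a signal travels in time $T$, so blow-up cannot be inferred from that of plane waves. In addition, it radiates long waves that act back on it.

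Several of our tools have well-known precedents. Decay rates in terms of orders of contact are classical \cite{Su}, and $L^p$ decay beyond interpolation was exploited on lattices by Mielke and Patz \cite{MP}. Our bootstrap with Strichartz norms is close to that of Jurja and Ko \cite{JK}. Unfolding a singularity and solving the unfolded system with analytic data is Alinhac's method \cite{Al1}. Constructing singular solutions backwards in time is familiar from Merle's work \cite{Me}, and low frequency cutoffs for diffracting pulses appear in \cite{AR}.

\subsection{Compressible Ideal Magnetohydrodynamics}
Our main example is the isentropic MHD system for a density $\rho$, a velocity $u$ and a magnetic field $B$ in the plane:
\begin{equation}\label{eq:mhd}
\begin{cases}
\partial_t\rho+\div(\rho u)=0,\\
\partial_t(\rho u)+\div(\rho u\otimes u-B\otimes B)+\nabla\big(p(\rho)+\tfrac12\abs B^2\big)=0,\\
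\partial_tB=\nabla^\perp(u_2B_1-u_1B_2),\qquad\div B=0 .
\end{cases}
\end{equation}
We ask for how long a fluid at rest in a uniform field $\bar B\neq0$ tolerates a small perturbation.

For an incompressible fluid, localized perturbations of a uniform field are global, by the theorem of Bardos, Sulem and Sulem \cite{BSS}. Knobel and Yao \cite{KY} recently obtained improved lifespans in the rotating incompressible case from dispersive estimates. For compressible fluids, global stability is known when a velocity damping is added \cite{QWXZ}. Without it, singularity formation has been shown through integral identities \cite{Ra} and in planar symmetry \cite{ACY}. For \eqref{eq:mhd} itself we are not aware of a lower bound beyond $\epsilon^{-1}$.

The front of the slow magnetosonic wave is known to have cusps \cite{Lig}. We show that $m=3$, and that the slow wave is genuinely nonlinear at the oblique cusps, which are present whenever the sound and Alfv\'en speeds differ. In that case the lifespan is $\epsilon^{-3/2+o(1)}$ in $W^{k,1}$ and $\epsilon^{-6/5+o(1)}$ in $H^k$. No assumption on the vorticity is made.

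\subsection{Plan of the Article}
Section \ref{sec:disp} states our assumptions and proves the linear estimates (Proposition \ref{prop:disp}). In section \ref{sec:lower} we combine them with an energy inequality and obtain the lower bounds in \eqref{eq:main} (Theorem \ref{thm:lower}). Section \ref{sec:blow} constructs the singular solutions that give the upper bounds (Theorem \ref{thm:blow}). The application to MHD is Theorem \ref{thm:mhd} in section \ref{sec:mhd}.

\subsubsection*{Notation}
We write $\nabla^\perp=(-\partial_2,\partial_1)$ and $\ip t=(1+t^2)^{1/2}$. The spaces $W^{k,p}$ and $H^k=W^{k,2}$ are the inhomogeneous Sobolev spaces. Implicit constants may depend on the system and on fixed indices, but never on $\epsilon$ or $T$.

\section{Dispersion}\label{sec:disp}
The fluxes in \eqref{eq:sys} are assumed real analytic near $0\in\R^n$, with $F_j(0)=0$. We allow divergence constraints, and make two structural assumptions.
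\begin{itemize}
\item[(A1)] Among the components of $U$ there are $J\geq0$ disjoint pairs $b^i=(b^i_1,b^i_2)$ whose equations read $\partial_tb^i=\nabla^\perp e^i(U)$. We call a field \emph{admissible} if $\div b^i=0$ for all $i$, and we consider only admissible data.
\item[(A2)] Adding terms of the form $N_i(U)\div b^i$ turns \eqref{eq:sys} into a system
\begin{equation}\label{eq:sym}
\partial_tU+G_1(U)\partial_1U+G_2(U)\partial_2U=0
\end{equation}
with smooth coefficients that preserves admissibility and has a symmetrizer. The latter is a smooth, symmetric $S(U)>0$ for which $SG_1$ and $SG_2$ are symmetric.
\end{itemize}
For $J=0$ this just says that \eqref{eq:sys} is symmetrizable.

We use the following standard facts about \eqref{eq:sym} (see \cite[Chapter 2]{Ma}). Small admissible data $U_0\in H^3$ have a unique maximal solution in $C([0,T(U_0));H^3)$, and higher Sobolev regularity persists. The solution continues as long as its values stay small and $\int\norm{\nabla U}_{L^\infty}dt$ stays finite. Moreover, there is a speed $C_0\geq1$ such that a $C^1$ solution with small values in a backward cone of slope $C_0$ is the only $C^1$ solution there with the same data on the base.

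Put $\cL=F_1'(0)\partial_1+F_2'(0)\partial_2$ and $A(\xi)=\xi_1F_1'(0)+\xi_2F_2'(0)$. The matrix $A(\xi)$ maps $\R^n$ into the subspace $\{\xi\cdot b^i=0\text{ for all }i\}$, on which it is self-adjoint with respect to $S(0)$. So $e^{-t\cL}$ is unitary on admissible $L^2$ fields, for this inner product.

Let $\xi=(\cos\theta,\sin\theta)$. By Rellich's theorem \cite[Chapter II, \S6]{Ka}, near each angle the eigenvalues $\lambda(\theta)$ and eigenprojections on this subspace can be labelled so as to be analytic in $\theta$, even where eigenvalues cross. The \emph{order of contact} of a branch at $\theta_0$ is
\[
2+\big(\text{order of vanishing of }\lambda+\lambda''\text{ at }\theta_0\big).
\]
We denote by $m$ its maximum over all branches and angles, and \emph{assume that $m<\infty$}.

After a rotation taking $\theta_0$ to $0$, the homogeneous extension of a branch is $\xi_1p(\xi_2/\xi_1)$, with $p''(\tan\theta)=\cos^3\theta\,(\lambda+\lambda'')$. Hence
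\begin{equation}\label{eq:p}
\abs{p''(z)}\gtrsim\abs z^{m-2}\quad\text{near }z=0 .
\end{equation}

\subsection{Dispersive Estimates}
Set $\Lambda(t)=\log(2+\abs t)$ if $m=3$, and $\Lambda(t)=1$ otherwise.

\begin{prop}\label{prop:disp}
For admissible $f$,
\begin{align}
\norm{e^{-t\cL}f}_{L^\infty}&\lesssim\ip t^{-1/m}\norm f_{W^{3,1}},\label{eq:sup}\\
\norm{e^{-t\cL}f}_{L^{2m}_tL^\infty_x}&\lesssim\norm f_{H^1}.\label{eq:str}
\end{align}
If $m\geq3$, then also
\begin{equation}\label{eq:L4}
\norm{e^{-t\cL}f}_{L^4}\lesssim\ip t^{-3/(4m)}\Lambda(t)^{1/4}\norm f_{W^{2,1}} .
\end{equation}
\end{prop}

\begin{proof}
\emph{1. Localization:} Compose $e^{-t\cL}$ with the orthogonal projection onto admissible fields and with a Littlewood--Paley cutoff to $\abs\xi\sim1$. The kernel of this operator is a finite sum of terms which, after a rotation, have the form
\[
\cK_t(x)=\iint e^{i\xi_1(x_1+zx_2-tp(z))}a(\xi_1,z)\,dz\,d\xi_1 .
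\]
Here $a$ is smooth and supported where $\xi_1\sim1$ and \eqref{eq:p} holds. These kernels are uniformly bounded in $L^2\cap L^\infty$, so we may assume $t\geq2$.

\emph{2. Removal of a strip:} For $\vartheta>0$ write $\cK_t=\cK'+\cK''$, according to whether $\abs z\leq\vartheta$ or $\abs z>\vartheta$. The size of the strip, Plancherel's theorem, and van der Corput's lemma in $z$ (\cite[Chapter VIII]{St}) give respectively
\[
\norm{\cK'}_{L^\infty}\lesssim\vartheta,\qquad\norm{\cK'}_{L^2}^2\lesssim\vartheta,\qquad\norm{\cK''}_{L^\infty}\leq C(t\vartheta^{m-2})^{-1/2}.
\]
The choice $\vartheta=t^{-1/m}$ yields $\norm{\cK_t}_{L^\infty}\leq C't^{-1/m}$.

Now let $m\geq3$. For a level $\alpha\geq t^{-1/2}$, choose instead $\vartheta$ so that the bound for $\cK''$ equals $\alpha/2$. Chebyshev's inequality for $\cK'$ gives
\[
\abs{\{\abs{\cK_t}>\alpha\}}\lesssim\alpha^{-2}(t\alpha^2)^{-1/(m-2)} .
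\]
For smaller $\alpha$ we use the bound $\alpha^{-2}$. Thus
\[
\norm{\cK_t}_{L^4}^4\lesssim t^{-1}+\int_{t^{-1/2}}^{C't^{-1/m}}\alpha\,(t\alpha^2)^{-1/(m-2)}\,d\alpha\lesssim t^{-3/m}\Lambda(t).
\]

\emph{3. Summation:} At frequency $\nu$ the kernel is $\nu^2\cK_{\nu t}(\nu x)$. Young's inequality and summation over dyadic $\nu$ give \eqref{eq:sup} and \eqref{eq:L4}. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality in time show that the piece at frequency $\nu$ maps $L^2$ to $L^{2m}_tL^\infty_x$ with norm $\lesssim\nu^{1-1/(2m)}$. Summing gives \eqref{eq:str}.
\end{proof}

Interpolating \eqref{eq:sup} with the $L^2$ bound would give only $t^{-1/(2m)}$ in $L^4$. The better rate in \eqref{eq:L4} is what leads to the sharp lifespan in $W^{k,1}$.

\subsection{Slowly Varying Sources}
The group is not uniformly bounded on $L^1$. Its response to a slowly varying source almost is, in every moving frame. This will control the size of the data in section \ref{sec:blow}.

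\begin{lemm}\label{lem:L1}
Fix $c\in\R^2$ and let $T\geq2$. Suppose that $\mathcal F(\tau,x)$ vanishes near $\tau=-1$ and that $\div\mathcal F=\partial_1\mathcal F_1+\partial_2\mathcal F_2$ is admissible. Then
\[
\norm{\int_{-1}^0e^{\tau T(\cL-c\cdot\nabla)}\div\mathcal F(\tau)\,d\tau}_{L^1}\lesssim\log T\,\sum_{i\leq2}\sup_\tau\norm{\partial_\tau^i\mathcal F(\tau)}_{W^{2,1}} .
\]
\end{lemm}

\begin{proof}
Localize to $\abs\xi\sim\nu$, to one branch and to a short arc. After a rotation, the symbol in the moving frame is $\xi_1z^\gamma p_1(z)$, where $z=\xi_2/\xi_1$, $\gamma\geq0$ is an integer, and $p_1$ is analytic and nowhere zero.

If $\gamma\geq1$, decompose the arc smoothly into a central piece $\abs z\lesssim\vartheta=\min(1,(T\nu)^{-1})$ and dyadic pieces $\abs z\sim\vartheta$ outside it. If $\gamma=0$, keep a single piece and set $\vartheta=1$. There are $O(\log(2+T\nu))$ pieces.

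On each piece substitute $\xi=(\nu\eta_1,\nu\vartheta\eta_2)$. The exponential becomes $e^{i\tau\Omega\psi(\eta)}$, with $\Omega=T\nu\vartheta^\gamma$ and $\psi$ bounded in $C^2$. Either $\Omega\leq1$, or $\abs\psi\gtrsim1$. In the second case we write
\[
\int_{-1}^0e^{i\tau\Omega\psi}\hat{\mathcal F}\,d\tau=\frac{\hat{\mathcal F}(0)}{i\Omega\psi}-\frac{\partial_\tau\hat{\mathcal F}(0)}{(i\Omega\psi)^2}+\int_{-1}^0\frac{e^{i\tau\Omega\psi}}{(i\Omega\psi)^2}\,\partial_\tau^2\hat{\mathcal F}\,d\tau .
\]
In both cases all multipliers have bounded support and bounded $C^2$ norm in $\eta$, so their kernels are bounded in $L^1$. The divergence contributes a factor $\nu$, and $\sum_\nu\nu\min(1,\nu^{-2})\log(2+T\nu)\lesssim\log T$.
\end{proof}

\section{Increased Time of Existence}\label{sec:lower}
We apply the blow-up criterion to the difference between the solution and a linear wave.

\begin{lemm}\label{lem:energy}
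There is $\epsilon_0>0$ with the following property. Let $U$ be an admissible solution of \eqref{eq:sys} on $[0,T]$, let $U^L$ be an admissible solution of $\partial_tU^L+\cL U^L=0$, and put $w=U-U^L$. Assume $\norm{U^L}_{W^{4,\infty}}+\norm w_{H^3}\leq\epsilon_0$ on $[0,T]$, and set
\[
\mathcal I=\int_0^T\big(\norm{U^L}_{W^{4,\infty}}+\norm w_{W^{1,\infty}}\big)dt,\qquad\mathcal S=\norm{w(0)}_{H^3}+\int_0^T\norm{U^L}_{W^{4,4}}^2dt .
\]
Then
\begin{equation}\label{eq:energy}
\norm w_{L^\infty_tH^3}+\norm w_{L^{2m}_tW^{1,\infty}}\leq C\mathcal Se^{C\mathcal I}.
\end{equation}
\end{lemm}

\begin{proof}
Let $a(t)$ be the integrand of $\mathcal I$. We have
\[
\partial_tw+\sum_jG_j(U)\partial_jw=-\sum_j\big(G_j(U)-G_j(0)\big)\partial_jU^L .
\]
Split $G_j(U)$ into $G_j(U^L)$ and $G_j(U)-G_j(U^L)$. The second part is $O(\norm w_{H^3})$ in $H^3$ and $O(\norm w_{W^{1,\infty}})$ in $W^{1,\infty}$. Moser's inequalities then bound the commutators $[\partial^\alpha,G_j(U)]\partial_jw$, $\abs\alpha\leq3$, by $Ca\norm w_{H^3}$ in $L^2$. They bound the right-hand side in $H^3$ by
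\begin{equation}\label{eq:source}
C\big(\norm{U^L}_{W^{4,4}}^2+a\norm w_{H^3}\big).
\end{equation}
Also $\abs{\nabla_{t,x}U}\lesssim a$. The energy estimate with symmetrizer $S(U)$ and Gr\"onwall's lemma give the first bound in \eqref{eq:energy}.

For the second we use the conservative form
\[
\partial_tw+\cL w=-\sum_j\partial_j\big(F_j(U)-F_j'(0)U\big).
\]
By (A1) the right-hand side is admissible, and the same splitting bounds its $H^2$ norm by \eqref{eq:source}. Apply \eqref{eq:str} to Duhamel's formula for $w$ and $\nabla w$.
\end{proof}

\begin{thm}\label{thm:lower}
Assume \textup{(A1)} and \textup{(A2)}. There is $c>0$ such that the following holds for small $\epsilon>0$ and admissible $U_0$.
\begin{enumerate}
\item If $\norm{U_0}_{H^3}\leq\epsilon$, then $T(U_0)\geq c\,\epsilon^{-2m/(2m-1)}$.
\item If $\norm{U_0}_{W^{7,1}}\leq\epsilon$, then
\[
T(U_0)\geq\begin{cases}c\,\epsilon^{-3/2}\abs{\log\epsilon}^{-3/8},&m=3,\\ c\,\epsilon^{-m/(m-1)},&m\geq4.\end{cases}
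\]
\end{enumerate}
On these time intervals $\norm{U(t)}_{H^3}\lesssim\epsilon$.
\end{thm}

\begin{proof}
Suppose that the hypotheses of Lemma \ref{lem:energy} hold on $[0,T]$, with $\mathcal I\leq1$. By \eqref{eq:energy} and H\"older's inequality,
\begin{equation}\label{eq:boot}
\norm w_{L^\infty_tH^3}\lesssim\mathcal S,\qquad\mathcal I\lesssim\int_0^T\norm{U^L}_{W^{4,\infty}}dt+T^{1-\frac1{2m}}\mathcal S .
\end{equation}
For (1) take $U^L=0$. Then $\mathcal S\leq\epsilon$ and $\mathcal I\lesssim\epsilon T^{1-1/(2m)}$.

For (2) take $U^L=e^{-t\cL}U_0$ and put $\eta=\epsilon T^{1-1/m}\Lambda(T)^{1/4}$. By \eqref{eq:sup} and \eqref{eq:L4},
\[
\mathcal S\lesssim\epsilon^2T^{1-\frac3{2m}}\Lambda(T)^{1/2},\qquad\mathcal I\lesssim\eta+\eta^2 .
\]
In both cases, for $T$ below the stated bound with $c$ small, we get $\mathcal I\leq1/2$ and $\norm w_{H^3}\lesssim\epsilon$. A continuity argument and the continuation criterion complete the proof.
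\end{proof}

\begin{rema}[The case $m=2$]\label{rema:m2}
When $m=2$ the $L^4$ decay is $t^{-1/4}$, by interpolation, and \eqref{eq:boot} gives $T(U_0)\gtrsim\epsilon^{-8/5}$ for data in $W^{7,1}$. Theorem \ref{thm:blow} gives the upper bound $\epsilon^{-2-\delta}$. We do not close this gap. Note that $8/5>3/2$, so a genuinely nonlinear inflection does shorten the lifespan.
\end{rema}

\section{Formation of Singularities}\label{sec:blow}
In this section we make one more assumption.
\begin{itemize}
\item[(A3)] In some direction $\xi_*$ a branch has order of contact $m$, is an algebraically simple eigenvalue of the $n\times n$ matrix $A(\xi_*)$, and is genuinely nonlinear. The last condition means that its left and right eigenvectors satisfy $\ell_0\,(\xi_*\cdot F)''(0)(r_0,r_0)\neq0$.
\end{itemize}

\begin{thm}\label{thm:blow}
Assume \textup{(A1)--(A3)}, and let $k\geq3$ and $\delta>0$. For every small $\epsilon>0$ there is an admissible $U_0\in C_c^\infty(\R^2)$ with
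\[
\norm{U_0}_{W^{k,1}}\leq\epsilon,\qquad T(U_0)\leq\epsilon^{-\frac m{m-1}-\delta},
\]
and there is one with
\[
\norm{U_0}_{H^k}\leq\epsilon,\qquad T(U_0)\leq\epsilon^{-\frac{2m}{2m-1}-\delta}.
\]
\end{thm}

We first build an approximate solution, accurate to any power of $T$, that breaks at a time close to $T$. Just before it breaks we replace it, on a small disc, by an exact analytic solution that blows up. We then solve backwards to time zero.

\subsection{The Equations near the Degenerate Direction}
Rotate the coordinates and the pairs $b^i$ so that $\xi_*=(1,0)$. At $\xi=(1,\zeta)$ the branch in (A3) equals $c_1+c_2\zeta+\mu(\zeta)$, with $\mu(\zeta)=O(\zeta^m)$. If $J\geq1$ then $c_1\neq0$, because the eigenvalue is simple and the constraints contribute the eigenvalue $0$. From now on we work in the frame
\[
x=x_1-c_1t,\qquad y=x_2-c_2t,
\]
and we adjust $C_0$ accordingly. Put $A_j=F_j'(0)-c_j$.

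Let $r(\zeta)$ and $\ell(\zeta)$ be analytic right and left eigenvectors of $A_1+\zeta A_2$ for $\mu(\zeta)$. We normalize them by $\ell r=1$ and $\ell_0F_1''(0)(r_0,r_0)=1$, where $r_0=r(0)$ and $\ell_0=\ell(0)$. The reduced resolvent $R(\omega,\zeta)$ is analytic near $(0,0)$, and
\begin{equation}\label{eq:alg}
(\omega+A_1+\zeta A_2)r=(\omega+\mu)r,\qquad(\omega+A_1+\zeta A_2)R=1-r\ell .
\end{equation}
Let $\mathsf C(\zeta)U=(b_1^i+\zeta b_2^i)_{i\leq J}$. By (A1) we have $\mathsf C(\zeta)(F_1+\zeta F_2)=0$. Applying $\mathsf C$ to \eqref{eq:alg} therefore gives, for $J\geq1$,
\begin{equation}\label{eq:algC}
\mathsf Cr=0,\qquad\mathsf CR=(\omega-c_1-c_2\zeta)^{-1}\mathsf C .
\end{equation}

Fix $0<\kappa<1/4$. For a large parameter $T$ set
\[
K=T^\kappa,\qquad h=T^{-1/m}K^{-2},\qquad\tau=t/T,\qquad Y=hy .
\]
Writing $U=T^{-1}v(\tau,x,Y)$ turns \eqref{eq:sys} into
\begin{equation}\label{eq:resc}
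\cP v+\partial_xQ_1(v)+h\partial_YQ_2(v)=0,\qquad\cP=\partial_\tau+T(A_1\partial_x+hA_2\partial_Y),
\end{equation}
where $Q_j(v)=T^2\big(F_j(v/T)-F_j'(0)v/T\big)$. Observe that
\begin{equation}\label{eq:GN}
\ell_0Q_1(\sigma r_0)=\tfrac12\sigma^2+O(\sigma^3/T).
\end{equation}

To leading order $v$ will be $\sigma r_0$, where $\sigma$ solves Burgers' equation with data
\[
f(a,Y)=-\alpha(a)e^{-Y^2}.
\]
Here $\alpha$ is a real Schwartz function with $\alpha'(0)=1$, and $\widehat{\alpha'}$ is even, nonnegative and supported in $1\leq\abs\xi\leq2$. Then $f_a$ attains its minimum $-1$ only at the origin, and $f_{aaa}(0,0)>0$.

\subsection{An Approximate Solution}
Let $\cH=\bigcap_lH^l((-1,2)\times\R^2)$, with norms $\norm\cdot_l$. Given a real $\sigma(\tau,a,Y)\in\cH$, put
\[
\phi=a+\tau\sigma .
\]
At times when $\phi_a>0$ everywhere, a function $u(\tau,a,Y)$ defines a function $\bar u(\tau,x,Y)$ by $\bar u(\tau,\phi,Y)=u$. For any $g$, the chain rule gives
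\begin{equation}\label{eq:burgers}
\phi_a\,\Big[\partial_\tau\bar\sigma+\partial_x\big(\tfrac12\bar\sigma^2+\bar g\big)\Big]_{x=\phi}=\sigma_\tau+g_a .
\end{equation}
The right-hand side makes sense whether or not $\phi_a$ vanishes. We need some Fourier multipliers in a form with the same feature.

Let $\chi\in C_c^\infty(-2,2)$ be real and even, with $\chi=1$ on $[-1,1]$. Let $\check\chi$ be its inverse Fourier transform, and $\Psi(x)=\int_0^x\check\chi$. Suppressing $\tau$ and $Y$, define
\begin{align*}
Eu(x)&=\int\frac2K\,\check\chi\Big(\frac{2(x-\phi(a'))}K\Big)u(a')\phi_a(a')\,da',\\
\mathcal Ju(a)&=\int\Big[\tfrac12\operatorname{sgn}(a-a')-\Psi\Big(\frac{\phi(a)-\phi(a')}K\Big)\Big]u(a')\,da',
\end{align*}
and
\[
Pu=u-(Eu)\circ\phi,\qquad\zeta u=h\mathcal J(\phi_au_Y-\phi_Yu_a),\qquad\omega u=T^{-1}\mathcal J(\phi_au_\tau-\phi_\tau u_a).
\]
When $\phi_a>0$, these act on $\bar u$ as the commuting operators
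\begin{equation}\label{eq:mult}
E=\chi(KD_x/2),\qquad P=1-E,\qquad\zeta=hI\partial_Y,\qquad\omega=T^{-1}I\partial_\tau ,
\end{equation}
where $I$ has symbol $(1-\chi(K\xi))/(i\xi)$. In particular $I=\partial_x^{-1}$ on frequencies $\abs\xi\geq2/K$, and $P$ is supported on such frequencies. We shall substitute the operators $\omega,\zeta$ into polynomials, writing monomials as $\omega^i\zeta^j$.

We say that a $T$-dependent map $\Phi$ between powers of $\cH$ has \emph{size} $\eta$ if for each $l$ there is $l'$ such that, on any set bounded in $\norm\cdot_{l'}$ and for large $T$,
\[
\norm{\Phi(X)}_l\lesssim\eta,\qquad\norm{\Phi(X)-\Phi(X')}_l\lesssim\eta\norm{X-X'}_{l'}.
\]
The operators above are regarded as maps of $(\sigma,u)$. They are linear in $u$, so sizes multiply when they are composed.

\begin{lemm}\label{lem:sizes}
The maps $u\circ\phi$, $Eu$ and $Pu$ have size $1$. The map $\zeta u$ has size $hK$, the map $\omega u$ has size $K/T$, and $EQ_j(v)$ has size $K^{-1/2}$. Moreover, every derivative of $EQ_j(v)$ is bounded in $L^\infty_\tau L^1_{x,Y}$ when $\sigma,v$ are bounded in $\cH$.
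\end{lemm}

\begin{proof}
On bounded sets $\abs{\phi-a}\leq C$, so
\[
\abs{u(\phi(a))}^2\lesssim\int_{\abs{x-a}\leq C+1}\big(\abs u^2+\abs{u_x}^2\big)dx .
\]
With the chain rule this treats $u\circ\phi$. The kernel of $E$ and all its derivatives in $\tau,x,Y$ are dominated by $CK^{-1}\ip{(x-a')/K}^{-2}$. The kernel of $\mathcal J$ and its derivatives in $\tau,Y$ are dominated by $C\ip{(a-a')/K}^{-2}$. Furthermore, $\partial_a\mathcal Ju-u$ is an integral operator of the same type as $E$. Young's inequality gives size $1$ for $E$ and size $K$ for $\mathcal J$.

Since $Q_j$ vanishes to second order, all derivatives of $Q_j(v)$ are bounded in $L^2_{\tau,Y}L^1_a$ and in $L^\infty_\tau L^1_{a,Y}$. The majorant of the kernel of $E$ has $L^2$ norm $O(K^{-1/2})$ and $L^1$ norm $O(1)$, which gives both claims about $EQ_j(v)$.

The Lipschitz bounds follow by differentiating along segments. The resulting kernels obey the same estimates, multiplied by a $C^l$ norm of the increment of $\sigma$.
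\end{proof}

Let $\mathbb P$ denote the Leray projection in the variables $(x,y)$, applied to each pair $b^i$.

\begin{prop}\label{prop:app}
Let $k,l,M$ be given. For large $T$ there are $\sigma,v\in\cH$ with the following properties.
\begin{enumerate}
\item As $T\to\infty$, $\sigma\to f$ and $v\to fr_0$ in $\cH$.
\item The first time $\tau_*>0$ at which $\phi_a$ vanishes somewhere tends to $1$, and $\phi_a\geq(\tau_*-\tau)/5$ for $0\leq\tau\leq\tau_*$.
\item Put $t_*=T\tau_*$, $t_1=t_*-T^{-1}$ and $U^\app=T^{-1}\bar v(t/T,x,hy)$. Then the error made by $U^\app$ in \eqref{eq:sys}, and $(1-\mathbb P)U^\app$, have norm at most $T^{-M}$ in $H^l((0,t_1)\times\R^2)$.
\item For every fixed $C_1$,
\begin{gather*}
\norm{U^\app(0)}_{H^k}\lesssim T^{-1}h^{-1/2},\\
\norm{U^\app(0)}_{W^{k,1}(\abs{(x,y)}\leq C_1T)}\lesssim T^{-1}h^{-1}\log T .
\end{gather*}
\end{enumerate}
\end{prop}

\begin{proof}
\emph{1. Iteration:} Let $N>m$. A subscript $N$ will denote the Taylor polynomial of degree less than $N$. Given $(\sigma,u)$, define
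\begin{align*}
v&=\sigma r_0+K^{-1/4}u,\qquad q=Q_1(v)+\zeta Q_2(v),\\
g&=T\mu_N(\zeta)\sigma+\ell_N(\zeta)Pq-\tfrac12\sigma^2,\\
V&=r_N(\zeta)\sigma-T^{-1}R_N(\omega,\zeta)Pq .
\end{align*}
The long waves are treated exactly. Let $\beta(\tau)$ be smooth, zero near $-1$ and equal to $1$ on $[-1/2,2]$, and let $w(\tau,x,Y)$ solve
\begin{equation}\label{eq:w}
\cP w=-\beta\,\big(\partial_xEQ_1(v)+h\partial_YEQ_2(v)\big),\qquad w|_{\tau=-1}=0 .
\end{equation}
The source is admissible in the variables $(x,y)$ and vanishes near $\tau=-1$. All derivatives commute with $\cP$. By unitarity and Lemma \ref{lem:sizes}, $w$ is admissible and has size $K^{-1/2}$.

Since $hK\leq K^{-1}$ and $K/T\leq K^{-1}$, the map $V-\sigma r_0$ has size $K^{-1}$. The first term of $g$ has size $T(hK)^m=K^{-m}$. The difference $\ell_N(\zeta)Pq-\ell_0Q_1(v)$ has size $K^{-1/2}$, and by \eqref{eq:GN} the difference $\ell_0Q_1(v)-\frac12\sigma^2$ has size $K^{-1/4}$. Hence
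\[
\Phi(\sigma,u)=\Big(f-\int_0^\tau g_a\,d\tau',\ K^{1/4}\big(V-\sigma r_0+w\circ\phi\big)\Big)
\]
differs from the constant $(f,0)$ by a map of size $K^{-1/4}$.

Starting from $(f,0)$, apply $\Phi$ a total of $N'$ times, and let $(\sigma,u)$ be the result. By induction, in every norm of $\cH$, all iterates are within $O(K^{-1/4})$ of $(f,0)$, and the $i$-th increment is $O(K^{-i/4})$. The constants depend on $N$, $N'$ and the norm. This proves (1). It also gives $\sigma|_{\tau=0}=f$ and
\begin{equation}\label{eq:fix}
\sigma_\tau+g_a=\mathcal E_1,\qquad v=V+w\circ\phi+\mathcal E_2,
\end{equation}
where $\mathcal E_1,\mathcal E_2=O(K^{-N'/4})$ in every norm.

\emph{2. The breaking time:} Uniformly, $\phi_a=1+\tau f_a+o(1)$ and $\partial_\tau\phi_a=f_a+o(1)$. So $\tau_*\to1$. Where $f_a\leq-1/4$, integrating back from $\tau_*$ gives $\phi_a\geq(\tau_*-\tau)/5$. Elsewhere $\phi_a\geq1/2$ up to time $\tau_*$. This proves (2).

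On $0\leq\tau\leq\tau_1:=\tau_*-T^{-2}$ we now have $\phi_a\gtrsim T^{-2}$. Thus for any function $G\in\cH$,
\begin{equation}\label{eq:conv}
\norm{\bar G}_{H^l((0,\tau_1)\times\R^2)}\lesssim T^{4l}\norm G_l .
\end{equation}

\emph{3. The error:} We work on $(0,\tau_1)\times\R^2$ with the operators \eqref{eq:mult}. Call an expression \emph{negligible}, written $\equiv0$, if any given Sobolev norm of it is smaller than any given power of $T$, once first $N$ and then $N'$ are taken large enough.

There are two sources of such terms. The first is a polynomial in $\omega,\zeta$ without terms of degree less than $N$, applied to $\sigma$ or $Pq$. In the variables $(\tau,a,Y)$ this is $O(K^{-N})$, and the loss in \eqref{eq:conv} does not depend on $N$. The second is any expression obtained from $\mathcal E_1,\mathcal E_2$ with a loss of derivatives and of powers of $T$ that depends on $N$ but not on $N'$.

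By \eqref{eq:burgers} and \eqref{eq:fix},
\begin{equation}\label{eq:scalar}
\partial_\tau\bar\sigma+\partial_x\big(T\mu_N(\zeta)\bar\sigma+\ell_N(\zeta)P\bar q\big)=\overline{\mathcal E_1/\phi_a}.
\end{equation}
Let $\Pi$ be the sharp projection onto $x$-frequencies $\abs\xi<2/K$. Then $\Pi P=0$ and $\Pi f=0$. The operator $\partial_x\mu_N(\zeta)$ has a purely imaginary symbol. Applying $\Pi$ to \eqref{eq:scalar} thus shows that $\Pi\bar\sigma$ is a negligible term of the second kind, its time derivatives being read off from the equation. The same then holds for $\Pi\bar V=r_N(\zeta)\Pi\bar\sigma$.

On the range of $1-\Pi$ we have $\cP=T\partial_x(\omega+A_1+\zeta A_2)$. Moreover,
\[P\big(\partial_xQ_1(\bar v)+h\partial_YQ_2(\bar v)\big)=\partial_xP\bar q .
\]
Using \eqref{eq:fix} and \eqref{eq:w}, then \eqref{eq:alg}, and finally \eqref{eq:scalar}, we find
\begin{align*}
\cP\bar v+\partial_xQ_1(\bar v)+h\partial_YQ_2(\bar v)
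&\equiv T\partial_x(\omega+A_1+\zeta A_2)\bar V+\partial_xP\bar q\\
&\equiv r_N(\zeta)\big[\partial_\tau\bar\sigma+\partial_x\big(T\mu_N(\zeta)\bar\sigma+\ell_N(\zeta)P\bar q\big)\big]\equiv0 .
\end{align*}

\emph{4. The constraints:} By (A1) we have $\mathsf C(\zeta)P\bar q=0$, so \eqref{eq:algC} gives $\mathsf C(\zeta)\bar V\equiv0$. On the range of $1-\Pi$, the symbol of $\mathsf C(\zeta)$ sends $b$ to $b_1+(\xi_y/\xi_x)b_2$. This dominates $\abs{\xi\cdot b}/\abs\xi$. As $\Pi\bar V\equiv0$ and $w$ is admissible, we get $(1-\mathbb P)\bar v\equiv0$. Returning to the variables $(t,x,y)$ costs a fixed power of $T$, and (3) follows.

\emph{5. The data:} At $\tau=0$ we have $\phi=a$, so the first bound in (4) follows from (1). Next, for $N'$ large, \eqref{eq:fix} gives
\[
v|_{\tau=0}=r_N(h\partial_x^{-1}\partial_Y)f+w|_{\tau=0}+O_{H^k}(T^{-1}).
\]
We measure the three terms in $W^{k,1}$ on the disc, in the variables $(x,y)$. The first is $O(h^{-1})$, since it is a bounded family of Schwartz functions of $(x,Y)$. The second is $O(h^{-1}\log T)$, by Lemma \ref{lem:L1} applied to \eqref{eq:w} and its derivatives, and by the last claim of Lemma \ref{lem:sizes}. The third is $O(h^{-1/2})$, by the Cauchy--Schwarz inequality.
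\end{proof}

\subsection{An Exact Solution}
Let $(a_*,Y_*)$ be a point where $\phi_a$ vanishes at time $\tau_*$, and let $(x_*,y_*)$ be the corresponding point in space. Note that $(a_*,Y_*)\to0$. Write $\mathcal D_j$ for the closed disc of radius $jC_0/T$ about $(x_*,y_*)$.

\begin{lemm}\label{lem:CK}
Let $k$ and $M_0$ be given, and take $l,M$ in Proposition \ref{prop:app} large enough. For large $T$ there is a smooth admissible field $U^\sharp$ on $\mathcal D_8$ such that
\[
\norm{U^\sharp-U^\app(t_1)}_{H^k(\mathcal D_8)}\leq T^{-M_0},
\]
and such that no admissible $C^1$ solution on $[t_1,t_*+T^{-1}]\times\R^2$ equals $U^\sharp$ on $\mathcal D_4$ at time $t_1$.
\end{lemm}

\begin{proof}
\emph{1. Hodograph variables:} Choose a component with $r_0^{i_0}\neq0$, and let $s=v^{i_0}/r_0^{i_0}$. By \eqref{eq:algC} this is not one of the components $b_1^i$. At the breaking point $s_a=-1+o(1)$. So in a neighbourhood of fixed size we may use $(t,s,y)$ as coordinates, and write
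\[
x=X^\app(t,s,y),\qquad v=W^\app(t,s,y).
\]
These functions have bounded derivatives of all orders, also after time $t_*$. A $t$-derivative gains a factor $T^{-1}$, and a $y$-derivative a factor $h$. At the breaking point $(t_*,s_*,y_*)$ the function $\phi_a$ has a minimum in $a$, and hence
\begin{equation}\label{eq:jet}
\begin{gathered}
X^\app_s=X^\app_{ss}=0,\qquad X^\app_{sss}\to-f_{aaa}(0,0)<0,\\
TX^\app_{st}\to1,\qquad W^\app_s\to r_0 .
\end{gathered}
\end{equation}
Where $X_s\neq0$, a pair $(X,W)$ represents a solution $U=W/T$ if and only if
\begin{equation}\label{eq:hodo}
X_s(W_t+\mathcal A_2W_y)+(\mathcal A_1-X_t-X_y\mathcal A_2)W_s=0,\qquad\mathcal A_j=F_j'(W/T)-c_j .
\end{equation}
The unknowns are $X$ and the $n-1$ components of $W$ other than $W^{i_0}=r_0^{i_0}s$. Let $L$ be a large integer, take $l\geq L+4$, and put $p_0=(t_1,s_*,y_*)$. By Proposition \ref{prop:app}, the approximate solution satisfies \eqref{eq:hodo} with an error whose derivatives of order at most $L$ at $p_0$ are $O(T^{1-M})$.

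\emph{2. The Cauchy problem:} Let $\Sigma=\{t-t_1+s-s_*=0\}$. As $T\to\infty$, the first derivatives of $(X^\app,W^\app)$ at $p_0$ tend to zero, except that $W^\app_s\to r_0$. At this limit, the differential of \eqref{eq:hodo} with respect to the derivatives transversal to $\Sigma$ is
\[
(\dot X,\dot W)\mapsto-\dot Xr_0+A_1\dot W,\qquad\dot W^{i_0}=0 .
\]
This map is invertible, since $0$ is a simple eigenvalue of $A_1$. By the implicit function theorem, \eqref{eq:hodo} can be solved for the transversal derivatives, analytically and uniformly in $T$.

As Cauchy data on $\Sigma$ we take the Taylor polynomials of degree $L$ at $p_0$ of the approximate solution, except for the components $b_1^i$. To define these, consider for each pair the one-form
\[
\varpi=b_2\,dx_1-b_1\,dx_2+e(U)\,dt .
\]
Its differential is $-(\div b)\,dx_1\wedge dx_2$ plus multiples of the errors in the equations for $b$. Use $(s,y)$ as coordinates on $\Sigma$, and let $b$ now denote the corresponding components of $W$. The restriction of $\varpi$ to $\Sigma$ is closed exactly when
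\begin{equation}\label{eq:tang}
\partial_sb_1=X_y\partial_sb_2-(X_s-c_1)\partial_yb_2-c_2\partial_yb_1+\partial_y\big(Te(W/T)\big),
\end{equation}
where all functions are restricted to $\Sigma$ before being differentiated. The approximate solution satisfies \eqref{eq:tang} to the same accuracy as \eqref{eq:hodo}. We define the $b_1^i$ on $\Sigma$ by solving \eqref{eq:tang} with the Cauchy--Kovalevskaya theorem, taking their Taylor polynomials as data on $\{s=s_*\}$.

A second application of that theorem gives an analytic solution $(X,W)$ of \eqref{eq:hodo}. All data are uniformly bounded on a fixed complex neighbourhood. So the solution exists, with uniform bounds, on a ball about $p_0$ whose radius is independent of $T$. The equations determine Taylor coefficients recursively. Therefore those of order at most $L$ agree with the ones of $(X^\app,W^\app)$ up to $O(T^{1-M})$. On the box
\[
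\mathcal B=\big\{\abs{t-t_*}\leq T^{-1},\ \abs{s-s_*}\leq T^{-1/4},\ \abs{y-y_*}\leq T^{-3/4}\big\}
\]
Taylor's formula then yields
\begin{equation}\label{eq:close}
\norm{(X,W)-(X^\app,W^\app)}_{C^{k+1}(\mathcal B)}\lesssim T^{1-M}+T^{-(L-k)/4}.
\end{equation}

For $L$ and $M$ large, \eqref{eq:jet}, \eqref{eq:close} and Proposition \ref{prop:app}(2) imply:
\begin{itemize}
\item[(a)] $X_s\leq-cT^{-2}$ on $\mathcal B\cap\{t=t_1\}$, while $X_s(t_*+T^{-1},s_*,y_*)>0$;
\item[(b)] $\mp(X-x_*)\geq cT^{-3/4}$ on the faces $s=s_*\pm T^{-1/4}$ of $\mathcal B$;
\item[(c)] $\abs{X_t}\leq1$ on $\mathcal B$, and $X(t,s_*,y_*)=x_*+o(T^{-1})$ there.
\end{itemize}
By (a) and (b), the pair $(X,W/T)$ defines a smooth field $U^\sharp$ on $\mathcal D_8$ at time $t_1$. Inverting $X$ and $X^\app$ costs a power of $T$ that depends only on $k$. So \eqref{eq:close} gives the required estimate when $L$ and $M$ are large.

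\emph{3. Admissibility:} Let $J\geq1$. Near $p_0$ we have $X_s\neq0$, so $(X,W)$ represents a solution of \eqref{eq:sys}. Since $c_1\neq0$, the form $dx_1\wedge dx_2$ does not vanish on $\Sigma$ there. Hence \eqref{eq:tang} gives $\div b^i=0$ on $\Sigma$. Now $\div b^i$ is constant along the lines on which $(x_1,x_2)$ is fixed, and these are transversal to $\Sigma$. So $\div b^i=0$ near $p_0$. By analyticity, $X_s\div b^i$ vanishes on the whole ball.

\emph{4. Breakdown:} Consider the truncated cone
\[
\Gamma=\big\{t_1\leq t\leq t_*+T^{-1},\ \abs{(x,y)-(x_*,y_*)}\leq C_0(t_*+2T^{-1}-t)\big\},
\]
whose base is $\mathcal D_3$. Let $\mathcal B'$ be the compact set of points of $\mathcal B$ with $(t,X,y)\in\Gamma$. By (c), a point of $\mathcal B'$ stays in $\mathcal B'$ when $t$ is decreased to $t_1$ at fixed $(s,y)$. By (a) and (c), there is a first time $t_2\in(t_1,t_*+T^{-1}]$ at which $X_s$ vanishes at some point $(t_2,s_2,y_2)\in\mathcal B'$.

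For $t<t_2$ we have $X_s<0$ on $\mathcal B'$. Together with (b), this shows that every point of $\Gamma\cap\{t<t_2\}$ has exactly one preimage. So $(X,W/T)$ defines a small, smooth, admissible solution there, and any $C^1$ solution with the same data on the base coincides with it. Along $(t,s_2,y_2)$ its component $U^{i_0}$ has $x$-derivative $r_0^{i_0}/(TX_s)$, which is unbounded as $t\uparrow t_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
\emph{1. Admissible cutoffs:} Let $D$ be admissible on a disc of radius $2\varrho$, and let $\chi_\varrho$ be a standard cutoff supported in this disc and equal to $1$ on the concentric disc of radius $\varrho$. Write $b^i=\nabla^\perp\psi^i$, with $\psi^i$ of mean zero. Replace $b^i$ by $\nabla^\perp(\chi_\varrho\psi^i)$, and multiply the other components by $\chi_\varrho$. The result is admissible and compactly supported, and it equals $D$ on the smaller disc. By Poincar\'e's inequality, its $W^{k,1}$ and $H^k$ norms are at most $C(1+\varrho^{-k})$ times those of $D$.

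Apply this on $\mathcal D_8$ to $U^\sharp-\mathbb PU^\app(t_1)$, and add $\mathbb PU^\app(t_1)$. We obtain an admissible $U_1\in H^\infty$ that equals $U^\sharp$ on $\mathcal D_4$. Given $M_1$, we may choose $M_0$, $l$ and $M$ so large that
\[
\norm{U_1-U^\app(t_1)}_{H^k}\leq T^{-M_1},
\]
and so that $U^\app$ solves \eqref{eq:sym} up to an error $T^{-M_1}$ in $L^\infty_tH^k$.

\emph{2. Solving backwards:} Let $U$ be the solution with $U(t_1)=U_1$, and put $D=U-U^\app$. Parts (1) and (2) of Proposition \ref{prop:app} give, for large $T$,
\[
\norm{\nabla U^\app(t)}_{L^\infty}\leq\frac C{t_*-t},\qquad\norm{U^\app(t)}_{W^{k+1,\infty}}\leq T^C .
\]
Here and below $C$ depends only on $k$, $f$ and the system, and in particular not on $M_1$. Let
\[
E_i^2=\sum_{\abs\alpha\leq i}\int\partial^\alpha D\cdot S(U)\,\partial^\alpha D,\qquad E_{-1}=0 .
\]
Differentiate the equation for $D$ up to $i$ times. The terms that are linear in $D$ and of order $i$ have coefficients controlled by $\nabla U^\app$. The remaining linear terms are of lower order, and the nonlinear ones are handled by Moser's inequalities. As long as $E_k$ is small, we thus have
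\[
\abs{E_i'}\leq\frac C{t_*-t}E_i+T^C\big(E_{i-1}+E_k^2+T^{-M_1}\big),\qquad0\leq i\leq k .
\]
Since $\int_0^{t_1}(t_*-t)^{-1}dt\leq3\log T$, Gr\"onwall's lemma and induction on $i$ give
\[
\sup E_k\leq T^{C_k}\big(T^{-M_1}+\sup E_k^2\big),
\]
with $C_k$ independent of $M_1$. Choose $M_1=2C_k+4$. By continuity, $U$ is smooth on $[0,t_1]$ and $\norm{D(t)}_{H^k}\leq T^{-3}$ there.

\emph{3. The data:} Let $U_0$ be the admissible cutoff of $U(0)$ with $\varrho=4C_0T$. Then $U_0\in C_c^\infty$, and by Proposition \ref{prop:app}(4),
\[
\norm{U_0}_{W^{k,1}}\lesssim T^{-1+\frac1m+2\kappa}\log T,\qquad\norm{U_0}_{H^k}\lesssim T^{-1+\frac1{2m}+\kappa}.
\]
Suppose that $T(U_0)>2T$. By finite speed of propagation, the solution with data $U_0$ equals $U_1=U^\sharp$ on $\mathcal D_4$ at time $t_1$. This contradicts Lemma \ref{lem:CK}, so $T(U_0)\leq2T$. It remains to take $\kappa$ small in terms of $\delta$, and to define $T$ by $\epsilon=T^{-1+1/m+3\kappa}$ or by $\epsilon=T^{-1+1/(2m)+2\kappa}$.
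\end{proof}

\section{The Lifespan for Compressible Ideal MHD}\label{sec:mhd}
We return to \eqref{eq:mhd}, near a state $(\bar\rho,0,\bar B)$ with $\bar\rho>0$ and $\bar B\neq0$. The pressure is assumed analytic near $\bar\rho$, with
\begin{equation}\label{eq:eos}
p'(\bar\rho)>0,\qquad2p'(\bar\rho)+\bar\rho\,p''(\bar\rho)>0 .
\end{equation}
This includes $p=\rho^\gamma$ for all $\gamma\geq1$. The sound and Alfv\'en speeds are $c_s=p'(\bar\rho)^{1/2}$ and $c_A=\abs{\bar B}\bar\rho^{-1/2}$.

In the unknown $U=(\rho-\bar\rho,\rho u,B-\bar B)$, assumption (A1) holds with $J=1$. Modulo multiples of $\div B$ the system reads
\begin{align*}
\tfrac{p'}\rho(\partial_t\rho+u\cdot\nabla\rho)+p'\div u&=0,\\
\rho(\partial_tu+u\cdot\nabla u)+p'\nabla\rho+\tfrac12\nabla\abs B^2-B\cdot\nabla B&=0,\\
\partial_tB+u\cdot\nabla B+B\div u-B\cdot\nabla u&=0 .
\end{align*}
This form is symmetric, and it implies $\partial_t\div B+\div(u\div B)=0$. So (A2) holds.

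\subsection{Linearized Equations}
Consider a plane wave with speed $\lambda$ relative to the fluid. Let the subscripts $\parallel$ and $\perp$ denote components along and across its direction of propagation. Its eigenvector satisfies $\dot B_\parallel=0$ and
\begin{equation}\label{eq:eig}
\begin{aligned}
\lambda\dot\rho&=\rho\dot u_\parallel,&\lambda\rho\dot u_\parallel&=p'\dot\rho+B_\perp\dot B_\perp,\\
\lambda\rho\dot u_\perp&=-B_\parallel\dot B_\perp,&\lambda\dot B_\perp&=B_\perp\dot u_\parallel-B_\parallel\dot u_\perp .
\end{aligned}
\end{equation}
Let $\theta$ be the angle between the direction and $\bar B$. At the rest state we get
\[
\lambda^4-(c_s^2+c_A^2)\lambda^2+c_s^2c_A^2\cos^2\theta=0 .
\]
The roots are the fast and slow speeds $\pm\lambda_+$ and $\pm\lambda_-$, where
\[
\lambda_\pm=\tfrac12(g_+\pm g_-),\qquad g_\pm=\big(\varsigma\pm2c_sc_A\cos\theta\big)^{1/2},\qquad\varsigma=c_s^2+c_A^2 .
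\]

\begin{lemm}\label{lem:curv}
For all $c_s,c_A>0$ we have $m=3$. If $c_s\neq c_A$, then the slow branch has order of contact $3$ at an angle $\theta_*\in(0,\pi/2)$.
\end{lemm}

\begin{proof}
Put $d=\abs{c_s^2-c_A^2}$, and assume first that $d>0$. Then $g_\pm$ are positive and analytic. Differentiating $g_\pm^2$ twice gives
\[
g_\pm+g_\pm''=\frac34g_\pm+\frac{d^2}{4g_\pm^3}.
\]
In particular $\lambda_++\lambda_+''>0$. Let $\Delta=g_+g_-=(\varsigma^2-4c_s^2c_A^2\cos^2\theta)^{1/2}$. As $g_+^2+g_-^2=2\varsigma$, we obtain
\[
\lambda_-+\lambda_-''=\frac{\lambda_-}4\Big(3-\frac{d^2(2\varsigma+\Delta)}{\Delta^3}\Big).
\]
On $(0,\pi/2)$ the function $\Delta$ increases from $d$ to $\varsigma$, with positive derivative. The bracket has positive derivative in $\Delta$. It equals $2-2\varsigma/d<0$ at $\Delta=d$, and $3-3d^2/\varsigma^2>0$ at $\Delta=\varsigma$. So it has exactly one zero in each quadrant, and this zero is simple. The factor $\lambda_-$ vanishes only at $\theta=\pm\pi/2$, and to first order.

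If $d=0$, the analytic branches are $c_s(\pm\cos\frac\theta2\pm\sin\frac\theta2)$. They satisfy $\lambda+\lambda''=\frac34\lambda$ and have simple zeros.
\end{proof}

\subsection{The Nonlinear Problem}
\begin{thm}[Lifespan near a uniform magnetic field]\label{thm:mhd}
Assume \eqref{eq:eos} and $\bar B\neq0$. Consider perturbations $U_0$ of $(\bar\rho,0,\bar B)$ whose magnetic field is divergence-free. For $k\geq7$ and small $\epsilon$,
\[
T_{W^{k,1}}(\epsilon)\geq c\,\epsilon^{-3/2}\abs{\log\epsilon}^{-3/8},\qquad T_{H^k}(\epsilon)\geq c\,\epsilon^{-6/5}.
\]
If $c_s\neq c_A$, then for every $\delta>0$ and all sufficiently small $\epsilon$,
\[
T_{W^{k,1}}(\epsilon)\leq\epsilon^{-3/2-\delta},\qquad T_{H^k}(\epsilon)\leq\epsilon^{-6/5-\delta}.
\]
The statements about $H^k$ hold for all $k\geq3$.
\end{thm}

\begin{proof}
The lower bounds follow from Theorem \ref{thm:lower} and Lemma \ref{lem:curv}. For the upper bounds we verify (A3) for the slow wave at $\theta_*$.

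\emph{Simplicity.} At $\theta_*$ we have $g_+>g_->0$. So the five eigenvalues $0$, $\pm\lambda_-$, $\pm\lambda_+$ are distinct.

\emph{Genuine nonlinearity.} We must show that the speed $u_\parallel+\lambda$, as a function of the state, has a nonzero derivative along its eigenvector. We denote this derivative by a dot. Put $q=\rho^2\lambda^2$ and $Z=q-\rho B_\parallel^2$. Since $\lambda$ and $B_\perp$ are nonzero, \eqref{eq:eig} shows that $Z\neq0$ and that we may normalize $\dot\rho=\rho$. It then gives
\[
\dot u_\parallel=\lambda,\qquad\dot B_\perp=\frac qZB_\perp,\qquad\frac{\rho^2p'}q+\frac{\rho B_\perp^2}Z=1 .
\]
The last relation holds at all nearby states. Differentiating it, we find
\[
\Big(\frac{\rho^2p'}{q^2}+\frac{\rho B_\perp^2}{Z^2}\Big)\dot q=\frac{\rho^2(2p'+\rho p'')}q+\frac{3q\rho B_\perp^2}{Z^2}>0 .
\]
Hence $\dot u_\parallel+\dot\lambda=\dot q/(2\rho^2\lambda)\neq0$, and Theorem \ref{thm:blow} applies.
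\end{proof}

\begin{rema}
Our results fix the exponents, and leave open whether the logarithm and the factor $\epsilon^{-\delta}$ can be removed. The singular data depend on $\epsilon$ and are not multiples of a fixed profile. When $c_s=c_A$, the only inflection occurs where the slow speed vanishes. Then (A3) fails, and we obtain only the lower bounds.
\end{rema}

\end{document}
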